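\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Large unimodular matrices are products of five involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every matrix in $\GL_n(\Z)$ with $n\ge 300$ is a product of five involutions. This is within one of the best possible. If the matrix has at most two invariant factors modulo every prime, then three involutions are enough, and this is sharp.
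\end{abstract}

\keywords{Integer matrices, products of involutions, bounded generation}

\maketitle

\section{Introduction}

An \emph{involution} is a square matrix $J$ with $J^2=I$. The \emph{involution width} $w(n)$ is the least $k$ such that each element of $\GL_n(\Z)$ is a product of $k$ involutions in $\GL_n(\Z)$. Over a field, the corresponding problem was solved by Gustafson, Halmos, and Radjavi~\cite{GHR}: a matrix of determinant $\pm1$ is always a product of four involutions, and in general of no fewer. Over commutative rings of stable rank one, five involutions suffice~\cite{Knuppel}. See~\cite{Gustafson} for a survey.

Much less is known over the integers, whose stable rank is two. The finiteness of $w(n)$ for $n\ge3$ follows from Carter and Keller's theorem on bounded elementary generation~\cite{CK}, and Ishibashi proved that $w(n)\le 3n+9$~\cite{Ishibashi}. Laffey's factorisation of unipotent matrices~\cite{Laffey}, together with a theorem of Dennis and Vaserstein~\cite{DV}, gives a bound of a few dozen for large $n$. We know of no better published bound. Here we determine $w(n)$ up to one for all large $n$.

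\begin{theorem}\label{thm:main}
If $n\ge300$, then every matrix in $\GL_n(\Z)$ is a product of five involutions. More precisely, $4\le w(n)\le5$ for these $n$.
\end{theorem}

\subsection*{Three involutions}

For $A\in\GL_n(\Z)$, let $\mu(A)$ be the largest dimension of an eigenspace of $A$ over an algebraically closed field of any characteristic. Equivalently, $\mu(A)$ is the maximum, over all primes $p$, of the number of non-constant invariant factors of $A$ modulo $p$.

Ballantine~\cite{Ballantine} showed that a matrix over a field with determinant $\pm1$ and at most two non-constant invariant factors is a product of three involutions. We deduce Theorem~\ref{thm:main} from the following integral counterpart.

\begin{theorem}\label{thm:three}
For each $m\ge2$ there is an integer $N(m)$ such that every $A\in\GL_n(\Z)$ with $\mu(A)\le m$ and $n\ge N(m)$ is a product of three involutions. One can take $N(2)=300$ and $N(4)=1438$.
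\end{theorem}

The number three cannot be lowered. A product of two involutions is conjugate to its inverse, while the companion matrix of $x^n-x-1$ is not.

We prove Theorem~\ref{thm:three} by multiplying $A$ by a single involution so that it becomes conjugate to a companion matrix. This strategy is familiar over fields; see~\cite{Ballantine,dSP}. Over $\Z$ there are two obstacles. The first is that there is no rational canonical form. We replace it by a basis made of $m+1$ long segments of $A$-orbits, which exists by a local--global argument (Proposition~\ref{prop:basis}). The second is that such a basis determines an element of $\GL_{m+1}(\Z)$, which our involution can only change by a sign. We use bounded generation to show that companion matrices realise every such element (Proposition~\ref{prop:polynomial}).

\subsection*{Four involutions}

We do not decide whether $w(n)$ is $4$ or $5$. However, a matrix that needs five involutions must have a very large eigenspace modulo some prime.

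\begin{theorem}\label{thm:four}
If $n\ge1438$, then every $A\in\GL_n(\Z)$ with $\mu(A)\le n/2$ is a product of four involutions.
\end{theorem}

\begin{question}
Is $w(n)=4$ for all large $n$?
\end{question}

Section~\ref{s:lower} contains the lower bound and explains where our method stops.

\section{Krylov bases and coprime values}

The goal of this section is to find a basis of $\Z^n$ adapted to a matrix with small eigenspaces. We first work over a field and then pass to the integers.

\begin{definition}
Let $M$ be an $(n\times n)$-matrix over a commutative ring $R$, let $v_1,\dots,v_d\in R^n$, and let $\kappa_1,\dots,\kappa_d\ge0$. The \emph{Krylov family} of type $(\kappa_1,\dots,\kappa_d)$ on these vectors is
\[
(M^tv_i)_{1\le i\le d,\ 0\le t<\kappa_i}.
\]
Its $i$th \emph{chain} consists of the vectors $M^tv_i$ and has \emph{length} $\kappa_i$. The family is a \emph{Krylov basis} if it is a basis of $R^n$.
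\end{definition}

\subsection{Krylov bases over a field}

The next lemma is a form of one half of Rosenbrock's structure theorem in control theory~\cite{Rosenbrock}.

\begin{lemma}\label{lem:transfer}
Let $M$ be a matrix over a field with a Krylov basis of type $(\kappa_1,\dots,\kappa_d)$, and suppose that $\kappa_i>\kappa_j$. Then $M$ also has a Krylov basis of the type obtained by lowering $\kappa_i$ by one and raising $\kappa_j$ by one.
\end{lemma}

\begin{proof}
Let $\phi$ be the coordinate function of the basis vector $u=M^{\kappa_i-1}v_i$. If $\phi(M^{\kappa_j}v_j)\ne0$, exchange $u$ for $M^{\kappa_j}v_j$.

Otherwise, first replace $v_j$ by $v_j+M^{\kappa_i-1-\kappa_j}v_i$. This adds to each vector of the $j$th chain a vector of the $i$th chain other than $u$. So we still have a basis, and $\phi$ is unchanged. Now $\phi(M^{\kappa_j}v_j)=1$, and we can make the exchange.
\end{proof}

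\begin{remark}\label{rem:balanced}
Suppose that $M$ has at most $m$ non-constant invariant factors. The rational canonical form gives a Krylov basis with $m$ chains, some of which may be empty. By Lemma~\ref{lem:transfer}, there is also one with $m$ chains, all of length at least $\lfloor n/m\rfloor$.
\end{remark}

\subsection{Coprime values of polynomials}

Statements of the following kind are well known; compare~\cite[Theorem~3.1]{Poonen}. We give a direct proof.

\begin{lemma}\label{lem:coprime}
Let $f_1,\dots,f_r\in\Z[t_1,\dots,t_k]$ have no common non-constant factor over $\Q$. Suppose that for each prime $p$ there is a point $a_p\in\F_p^k$ at which the $f_i$ do not all vanish. Then $\gcd(f_1(a),\dots,f_r(a))=1$ for some $a\in\Z^k$.
\end{lemma}

\begin{proof}
We prove by induction on $k$ that, given a finite set $\Sigma$ of primes and a non-zero polynomial $h$, we can also require that $h(a)\ne0$ and that $a\equiv a_p\pmod p$ for all $p\in\Sigma$. The case $k=0$ is clear.

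Write $t'=(t_1,\dots,t_{k-1})$. By Gauss's lemma the $f_i$ generate the unit ideal of $\Q(t')[t_k]$. So the ideal they generate in $\Z[t',t_k]$ contains a non-zero $\rho\in\Z[t']$. Enlarge $\Sigma$ so that each prime outside it exceeds the degrees of all the $f_i$ in $t_k$.

The coefficients of the $f_i$ with respect to $t_k$ have no common non-constant factor, and they do not all vanish at the projection of $a_p$. By induction, there is $a'\in\Z^{k-1}$ with the prescribed residues at $\Sigma$, at which these coefficients have greatest common divisor $1$, and such that $\rho(a')\ne0$ and $h(a',t_k)\ne0$.

Only a prime $p$ dividing $\rho(a')$ can divide all the values $f_i(a',a_k)$ with $a_k\in\Z$. If such a $p$ is not in $\Sigma$, then some $f_i(a',t_k)$ is non-zero modulo $p$ and has degree less than $p$, so it does not vanish on some residue class. If $p\in\Sigma$, we use the residue class given by $a_p$. The Chinese remainder theorem yields infinitely many $a_k$ in all these classes, and we pick one with $h(a',a_k)\ne0$.
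\end{proof}

\subsection{Krylov bases over the integers}\label{ss:setup}

We fix some notation, which stays in force up to the proof of Theorem~\ref{thm:three}. Let $d\ge3$, and put
\[
\nu=\tfrac12(3d^2-d)+36,\qquad N(d-1)=d\big((d-1)\nu+3\big)+3.
\]
For $d=3$ we get $\nu=48$ and $N(2)=300$. For $d=5$ we get $\nu=71$ and $N(4)=1438$.

Let $n\ge N(d-1)$, and write $n=d\ell+3+e$ with $0\le e<d$. Then
\begin{equation}\label{eq:ell}
\ell\ge(d-1)\nu+3>d^2-1.
\end{equation}
We will use the type
\begin{equation}\label{eq:type}
\kappa=(\kappa_1,\dots,\kappa_d)=(\ell+1,\ \ell,\dots,\ell,\ \ell+2+e),
\end{equation}
whose entries add up to $n$. Since $\kappa_d\le\ell+d+1$, it follows from~\eqref{eq:ell} that
\begin{equation}\label{eq:kappa}
(d-2)\kappa_d<(d-1)\ell,\qquad\text{and hence}\qquad (d-1)\kappa_d<n.
\end{equation}

\begin{proposition}\label{prop:basis}
Every $M\in\GL_n(\Z)$ with $\mu(M)\le d-1$ has a Krylov basis of type $\kappa$ over $\Z$.
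\end{proposition}

Being a basis is the condition that one determinant equals $\pm1$. We will trade it for the condition that two determinants are coprime.

For $v=(v_1,\dots,v_d)$, let $S(v)$ be the Krylov family of type
\[
(\ell_1,\dots,\ell_d)=(\ell,\dots,\ell,\kappa_d).
\]
It has $n-1$ members. Define integer polynomials in the $nd$ coordinates of $v$ by
\[
f_1(v)=\det\big(S(v),M^\ell v_1\big),\qquad f_2(v)=\det\big(S(v),M^\ell v_2\big).
\]

\begin{lemma}\label{lem:codim}
If $\mu(M)\le d-1$, then the set of common zeros of $f_1$ and $f_2$ in $\C^{nd}$ has codimension at least two.
\end{lemma}

\begin{proof}
The bound on the eigenspaces gives $\dim\ker q(M)\le(d-1)\deg q$ for each non-zero $q\in\C[x]$. We also have
\begin{equation}\label{eq:min}
\sum_{i=1}^d\min(s,\ell_i)>(d-1)s\qquad\text{for }1\le s\le\kappa_d.
\end{equation}
Indeed, the sum is $ds$ if $s\le\ell$. Otherwise it is $(d-1)\ell+s$, and~\eqref{eq:kappa} applies. Let $\chi_M$ be the characteristic polynomial of $M$. We split the common zeros into two sets.

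\medskip

First, consider those $v$ for which $S(v)$ is linearly dependent. Then
\[
\sum_i q_i(M)v_i=0
\]
for a non-zero tuple of polynomials with $\deg q_i<\ell_i$. The monic polynomial $q=\gcd(q_1,\dots,q_d,\chi_M)$ lies in a finite set, so we may fix it. Its degree $s$ is less than $\kappa_d$. The tuples divisible by $q$ form a projective space of dimension
\[
n-2-\sum_i\min(s,\ell_i)\le n-2-(d-1)s.
\]
For each tuple with this greatest common divisor, the linear map $v\mapsto\sum q_i(M)v_i$ has image $q(M)\C^n$. Its kernel thus has codimension at least $n-(d-1)s$. So the union of these kernels has codimension at least two.

\medskip

Now consider the common zeros for which $S(v)$ is linearly independent. Then a non-zero linear form $\phi$ vanishes on the Krylov family of type
\[
(\ell_1',\dots,\ell_d')=(\ell_1+1,\ell_2+1,\ell_3,\dots,\ell_d).
\]
Let $s\ge1$ be the dimension of the span of the forms $\phi M^t$, $t\ge0$. For fixed $\phi$, the vanishing imposes exactly $\sum_i\min(s,\ell_i')$ independent linear conditions on $v$.

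If $s\ge\kappa_d$, this number is $n+1$, while $\phi$ varies in a projective space of dimension $n-1$. If $s<\kappa_d$, the number is at least $(d-1)s+1$, by~\eqref{eq:min}. In that case $\phi\, q(M)=0$ for some monic divisor $q$ of $\chi_M$ of degree $s$. So $\phi$ lies in one of finitely many projective spaces of dimension at most $(d-1)s-1$. Both cases give codimension at least two.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basis}]
Let $p$ be a prime. By Remark~\ref{rem:balanced} and~\eqref{eq:kappa}, the reduction of $M$ modulo $p$ has a Krylov basis with $d-1$ chains, each of length at least $\kappa_d$. Insert an empty chain in the second position. Using Lemma~\ref{lem:transfer}, lengthen it at the expense of the other chains until the type is $\kappa$. Every step is allowed, since the chain being shortened has length greater than $\ell$, and the second chain has length less than $\ell$. Hence $f_1$ is non-zero at some point of $\F_p^{nd}$.

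By Lemma~\ref{lem:codim}, $f_1$ and $f_2$ have no common non-constant factor. Lemma~\ref{lem:coprime} now gives an integral $v$ such that $f_1(v)$ and $f_2(v)$ are coprime.

Let $g\in\SL_2(\Z)$, and replace the pair $(v_1,v_2)$ by $(v_1,v_2)g$. The first two chains of $S(v)$ have the same length, so $S(v)$ changes by a matrix of determinant one. The linear form $\det(S(v),\cdot\,)$ is therefore unchanged, and the row $(f_1(v),f_2(v))$ is multiplied by $g$. For a suitable $g$ we obtain $f_1(v)=1$. The Krylov family of type $\kappa$ on $v$ is then a basis of $\Z^n$.
\end{proof}

\section{Polynomial matrices and bounded generation}

An \emph{elementary matrix} is one that differs from the identity in at most one entry, which is off the diagonal. The arithmetic input to our proof is the following theorem, which rests on Dirichlet's theorem on primes in progressions.

\begin{theorem}[Carter--Keller~\cite{CK}]\label{thm:CK}
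For $d\ge3$, each matrix in $\SL_d(\Z)$ is a product of $\nu=\frac12(3d^2-d)+36$ elementary matrices.
\end{theorem}

\begin{definition}
A matrix $P$ over $\Z[x]$ with $d$ columns and at most $d$ rows has \emph{shape} $\kappa$ if
\[
\deg\big(P_{ij}-\delta_{ij}x^{\kappa_i}\big)<\kappa_i\qquad\text{for all }i,j.
\]
\end{definition}

Square matrices of this shape will encode the relations that close up a Krylov basis. The next result lets us prescribe their value at zero while keeping their cokernel cyclic.

\begin{proposition}\label{prop:polynomial}
Let $G\in\GL_d(\Z)$, and let $\chi\in\Z[x]$ be monic of degree $n$, with $\chi(0)=\det G$. There is a $(d\times d)$-matrix $P$ of shape $\kappa$ such that $P(0)=G$, $\det P=\chi$, and the first $d-1$ rows of $P$ define a surjection $\Z[x]^d\to\Z[x]^{d-1}$.
\end{proposition}

We construct the first $d-1$ rows separately.

\begin{lemma}\label{lem:rows}
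Let $G'$ consist of the first $d-1$ rows of $G\in\GL_d(\Z)$. There is a $((d-1)\times d)$-matrix $B$ of shape $\kappa$ with $B(0)=G'$ whose columns generate $\Z[x]^{d-1}$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{d-1}$ be the standard basis of $\Z[x]^{d-1}$. The degree of a vector is the largest degree of its entries. We say that $(c_1,\dots,c_d)$ is a \emph{frame of degree $r$} if these vectors generate $\Z[x]^{d-1}$, and
\[
\deg(c_j-x^re_j)<r\quad\text{for }j<d,\qquad \deg c_d<r.
\]
For instance, $B_0=(e_1,\dots,e_{d-1},0)$ is a frame of degree $0$.

Given a frame of degree $r$, an integer $s\ge1$, and polynomials $a_1,\dots,a_{d-1}$ of degree less than $s$, put
\begin{equation}\label{eq:move}
\begin{aligned}
c_1'&=c_d+x^sc_1+\textstyle\sum_{j<d}a_jc_j,\\
c_j'&=c_{j-1}+x^sc_j\qquad\text{for }2\le j\le d-1,\\
c_d'&=c_{d-1}.
\end{aligned}
\end{equation}
From the new vectors we can recover $c_{d-1},c_{d-2},\dots,c_1$, and then $c_d$. So they form a frame of degree $r+s$. We call~\eqref{eq:move} a \emph{move of degree $s$}. At $x=0$, it adds $\sum a_j(0)c_j(0)$ to the last column and then carries that column to the front.

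We obtain $B$ from $B_0$ in three steps.
\begin{enumerate}
\item Make $\ell-2$ moves of degree one. Their integer parameters will be chosen below.
\item Let $\sigma_j$ be the coefficient of $x^{\ell-3}e_j$ in the first column. Make a move of degree two with $a_j=-\sigma_jx$. This gives a frame $(c_1,\dots,c_d)$ of degree $\ell$ in which $\deg(c_1-x^\ell e_1)\le\ell-2$.
\item Put $B=(c_d+xc_1,\ c_2,\dots,c_{d-1},\ c_1)$.
\end{enumerate}
The columns of $B$ generate $\Z[x]^{d-1}$. Up to vectors of degree less than $\ell$, they are
\[
x^{\ell+1}e_1,\ x^\ell e_2,\dots,x^\ell e_{d-1},\ x^\ell e_1.
\]
Since $\kappa_1=\ell+1$ and $\kappa_2=\dots=\kappa_{d-1}=\ell$, the matrix $B$ has shape $\kappa$.

It remains to arrange that $B(0)=G'$. At $x=0$, steps (2) and (3) only permute the columns. Thus
\[
B(0)=B_0\,g\,\pi,
\]
where $\pi$ is a permutation matrix that does not depend on the parameters, and $g\in\SL_d(\Z)$ records the column additions of step (1), with the columns labelled by their positions in $B_0$. The rows of $G'\pi^{-1}$ are the first $d-1$ rows of a matrix in $\SL_d(\Z)$. So it is enough to show that every $g\in\SL_d(\Z)$ occurs.

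By Theorem~\ref{thm:CK}, $g$ is given by a sequence of $\nu$ operations, each adding a multiple of one column to a target column. In step (1) the columns take turns, in cyclic order, at receiving an arbitrary integer combination of the others. The first operation can thus be performed within the first $d$ moves. Each later one can be performed in the same move as its predecessor if their targets agree, and otherwise within the next $d-1$ moves. We need at most $(d-1)\nu+1$ moves in total, and by~\eqref{eq:ell} this is at most $\ell-2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:polynomial}]
Let $B$ be as in Lemma~\ref{lem:rows}. Appending a row $(p_1,\dots,p_d)$ gives a matrix $P$ with determinant $\sum p_j\Delta_j$, where the $\Delta_j$ are the signed maximal minors of $B$. Since $B$ is surjective, these minors generate the unit ideal of $\Z[x]$. So we can choose the last row such that $\det P=\chi$. We now modify it by multiples of the rows of $B$.

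Take the first row of $B$, and $x$ times each of its other rows. The first $d-1$ columns of the resulting matrix are $x^{\ell+1}I$ plus terms of lower degree. By division with remainder, we may therefore assume that $\deg p_j\le\ell$ for $j<d$.

Put $D=n-\kappa_d$. The shape of $B$ shows that $\Delta_d$ is monic of degree $D$, and that $\deg\Delta_j<D$ for $j<d$. Hence
\[
p_d\Delta_d=\chi-\sum_{j<d}p_j\Delta_j
\]
is monic of degree $n$. So $p_d$ is monic of degree $\kappa_d$, and $P$ has shape $\kappa$.

The matrices $P(0)$ and $G$ have the same first $d-1$ rows and the same determinant $\pm1$. Their last rows thus differ by an integer combination of the rows of $G'$. Subtract the corresponding combination of the rows of $B$ from the last row of $P$, so that $P(0)=G$. The entries of $B$ have degree at most $\ell+1<\kappa_d$, so the shape is preserved.
\end{proof}

\section{Applications}

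We begin with a statement that is more precise than Theorem~\ref{thm:three}.

\begin{theorem}\label{thm:companion}
Let $d\ge3$ and $n\ge N(d-1)$, and let $M\in\GL_n(\Z)$ satisfy $\mu(M)\le d-1$. There is a sign $\varepsilon$ with the following property. For each monic $\chi\in\Z[x]$ of degree $n$ with $\chi(0)=\varepsilon$, there is an involution $R\in\GL_n(\Z)$ such that $MR$ is conjugate in $\GL_n(\Z)$ to the companion matrix of $\chi$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:basis} gives a Krylov basis $b_{i,t}=M^tv_i$ of type $\kappa$. Expanding the vectors $M^{\kappa_j}v_j$ in this basis, we get a $(d\times d)$-matrix $Q$ of shape $\kappa$ with
\[
\sum_iQ_{ij}(M)v_i=0\qquad\text{for all }j.
\]
Let $H$ be spanned by the basis vectors that are not last in their chain, and $H'$ by those that are not first. Then $MH=H'$, so $M$ induces an isomorphism $\Z^n/H\to\Z^n/H'$. In the bases given by the last and the first vectors of the chains, its matrix is
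\[
G=-Q(0).
\]
In particular $G\in\GL_d(\Z)$. Put $\varepsilon=\det G$, and let $P$ be the matrix given by Proposition~\ref{prop:polynomial} for $G$ and $\chi$.

Write $P_{ij}=\delta_{ij}x^{\kappa_i}+\sum_{t<\kappa_i}p_{ijt}x^t$. Define an endomorphism $M'$ of $\Z^n$ by
\[
M'|_H=M|_H,\qquad M'b_{j,\kappa_j-1}=-\sum_{i,t}p_{ijt}\,b_{i,t}.
\]
The map $\Z^n/H\to\Z^n/H'$ induced by $M'$ has matrix $-P(0)=-G$. So $R=M^{-1}M'$ is the identity on $H$ and acts as $-I$ on $\Z^n/H$. This gives $(R-I)(R+I)=0$, that is, $R$ is an involution.

View $\Z^n$ as a $\Z[x]$-module through $M'=MR$. It is generated by $v_1,\dots,v_d$, and these satisfy $\sum_iP_{ij}v_i=0$ for all $j$. Since the first $d-1$ rows of $P$ define a surjection, the module is generated by $v_d$ alone. It is also annihilated by $\det P=\chi$. We get a surjection $\Z[x]/(\chi)\to\Z^n$ of $\Z[x]$-modules. Both are free abelian groups of rank $n$, so it is an isomorphism.
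\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Apply Theorem~\ref{thm:companion} to $A$, with $d=m+1$ and $\chi=x^n+\varepsilon$. Then $AR$ is conjugate to multiplication by $x$ on $\Z[x]/(x^n+\varepsilon)$. The substitution $x\mapsto x^{-1}$ defines an involution $J$ of this ring, and $xJ$ is an involution too. As $x=(xJ)J$, the matrix $AR$ is a product of two involutions, and $A=(AR)R$ is a product of three.
\end{proof}

To reach arbitrary matrices we use Hessenberg form. A matrix $(a_{ij})$ is \emph{Hessenberg} if $a_{ij}=0$ whenever $i>j+1$. The first part of the next lemma is classical; see~\cite{Newman}.

\begin{lemma}\label{lem:hessenberg}
\begin{enumerate}
\item Every endomorphism of $\Z^k$ is Hessenberg in some basis.
\item Let $Z$ be the cyclic shift $e_i\mapsto e_{i+1}$, with indices modulo $k$. If $U$ is a Hessenberg $(k\times k)$-matrix over a field and $\lambda\ne0$, then $\dim\ker(U-\lambda Z^2)\le2$.
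\end{enumerate}
\end{lemma}

\begin{proof}
For (1), call the endomorphism $U$. We construct direct summands $V_1\subset\dots\subset V_k$, with $V_j$ of rank $j$ and $UV_{j-1}\subset V_j$. Take any $V_1$. Given $V_j$ with $j<k$, the group $V_j+UV_j$ has rank at most $j+1$, so it lies in a direct summand $V_{j+1}$ of rank $j+1$. Any basis adapted to this flag will do.

For (2), delete the first two rows and the last two columns of $U-\lambda Z^2$. What remains is upper triangular, with $-\lambda$ on the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A\in\GL_n(\Z)$. After conjugation, we may assume that $A$ is Hessenberg. Put $M=Z^{-2}A$. Over any field the eigenvalues of $M$ are non-zero, and
\[
M-\lambda I=Z^{-2}(A-\lambda Z^2).
\]
So $\mu(M)\le2$ by Lemma~\ref{lem:hessenberg}, and $M$ is a product of three involutions by Theorem~\ref{thm:three}. The matrix $Z^2$ is the product of the involutions $e_i\mapsto e_{2-i}$ and $e_i\mapsto e_{-i}$. Hence $A=Z^2M$ is a product of five involutions.

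The bound $w(n)\ge4$ is Proposition~\ref{prop:lower} below.
\end{proof}

When the eigenspaces of $A$ have at most half the dimension, one involution can do the work of $Z^2$.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Put $k=\lfloor(n-1)/2\rfloor$. We first find $v_1,\dots,v_k\in\Z^n$ such that
\begin{equation}\label{eq:pairs}
v_1,\dots,v_k,Av_1,\dots,Av_k
\end{equation}
is part of a basis of $\Z^n$. For this we apply Lemma~\ref{lem:coprime} to the maximal minors of the matrix with columns~\eqref{eq:pairs}.

Modulo each prime, Remark~\ref{rem:balanced} with $m=\lfloor n/2\rfloor$ gives a choice for which~\eqref{eq:pairs} is linearly independent. Over $\C$, a dependence has the form $\sum(a_i+b_iA)v_i=0$, where $(a,b)$ lies in a projective space of dimension $2k-1\le n-2$. It imposes $n$ independent conditions on the $v_i$, unless $a=-\lambda b$ for an eigenvalue $\lambda$ of $A$. These exceptional pairs form finitely many projective spaces of dimension $k-1$, and each of them imposes at least $\lceil n/2\rceil=k+1$ conditions. So the minors vanish simultaneously only in codimension at least two, and Lemma~\ref{lem:coprime} applies.

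\medskip

We now have $\Z^n=V\oplus AV\oplus W$, where $V$ is spanned by the $v_i$ and $W$ has rank at most two. For any homomorphism $\tau\colon AV\oplus W\to V$, the formula
\[
R(v+z)=v+\tau(z)-z,\qquad v\in V,\quad z\in AV\oplus W,
\]
defines an involution. Put $M=AR$, and let $Cz\in V$ and $Tz\in AV$ be the first two components of $Mz=A\tau(z)-Az$. Then $C$ does not depend on $\tau$, while $T$ can be any homomorphism $AV\oplus W\to AV$.

Choose a basis of $AV$ in which the endomorphism $AC|_{AV}$ is Hessenberg, and choose $\tau$ such that $T|_{AV}=Z^2$ in this basis. Suppose that $M(v+z)=\lambda(v+z)$ over some field, with $\lambda\ne0$. Then $Cz=\lambda v$. If moreover $z\in AV$, then $Av+Tz=\lambda z$, and so
\[
\big(\lambda^2I-AC-\lambda Z^2\big)z=0.
\]
By Lemma~\ref{lem:hessenberg}, these $z$ form a space of dimension at most two, and $z$ determines $v$. So each eigenspace of $M$ meets $V\oplus AV$ in dimension at most two. It follows that $\mu(M)\le4$. By Theorem~\ref{thm:three}, $M$ is a product of three involutions, and $A=MR$ is a product of four.
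\end{proof}

\section{Large eigenspaces obstruct three involutions}\label{s:lower}

We close with the lower bound in Theorem~\ref{thm:main}. It also shows that Theorem~\ref{thm:three} needs some hypothesis on eigenspaces. The obstruction is the usual one over fields~\cite{GHR,Ballantine}, applied modulo a prime.

\begin{proposition}\label{prop:lower}
For each $n\ge5$ there is a matrix in $\SL_n(\Z)$ that is not a product of three involutions in $\GL_n(\Z)$.
\end{proposition}

\begin{proof}
Reduction $\SL_n(\Z)\to\SL_n(\F_7)$ is onto, so there is $A\in\SL_n(\Z)$ congruent to $\operatorname{diag}(2,\dots,2,2^{1-n})$. Suppose that $A=J_1J_2J_3$, and work over $\F_7$.

The matrix $Y=J_1A$ acts as $\pm2$ on the intersection of $\ker(A-2I)$ with the $(\pm1)$-eigenspace of $J_1$. So the eigenspaces of $Y$ for $2$ and $-2$ have total dimension at least $n-2$. Since $Y=J_2J_3$ is conjugate to its inverse, the same holds for $4$ and $-4$. These four elements of $\F_7$ are distinct. Hence $2(n-2)\le n$, which contradicts $n\ge5$.
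\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:four} does not extend to all matrices. If $A$ is congruent to a scalar modulo a prime, then $\mu(AJ)\ge n/2$ for every involution $J$, and Theorem~\ref{thm:three} does not apply to $AJ$. A proof that $w(n)=4$ would need a further argument for such matrices.
\end{remark}

\end{document}
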